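\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\ep}{\varepsilon}

\title[Fractional Liouville theorems via Hardy's inequality]{Liouville theorems for stable solutions of fractional problems via Hardy's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short common proof of the two Liouville theorems of Duong and Nguyen for stable solutions in $\R^N$ of the equation $(-\Delta)^su=f(u)$, with $f$ convex, and of the system $(-\Delta)^su=v^p$, $(-\Delta)^sv=u^q$. We test stability with a subsolution times a power of $|x|$ and compare the result with Hardy's inequality. No extension to a half space, sliding argument, comparison between $u$ and $v$, or iteration is needed. The same proof reaches the optimal exponent for the equation and removes a restriction on $q$ for the system.
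\end{abstract}

\maketitle

\section{Introduction}

Let $N\geq1$ and $0<s<1$. Denote by $X$ the space of functions $u$ that belong to $C^{2\sigma}_{\rm loc}(\R^N)$ for some $\sigma\in(s,1)$ and satisfy $\int_{\R^N}|u|(1+|x|)^{-N-2s}dx<\infty$. For $u\in X$ we write
\[
Lu(x)=(-\Delta)^su(x)=c_{N,s}\,{\rm P.V.}\int_{\R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy,
\]
normalized to have symbol $|\xi|^{2s}$. The associated forms are
\[
\E(u,\phi)=\frac{c_{N,s}}2\iint\frac{(u(x)-u(y))(\phi(x)-\phi(y))}{|x-y|^{N+2s}}\,dx\,dy,\qquad \E(\phi)=\E(\phi,\phi).
\]
Duong and Nguyen \cite{DN} proved two nonexistence theorems for stable solutions, one for the equation
\begin{equation}\label{eq}
(-\Delta)^su=f(u)\quad\text{in }\R^N
\end{equation}
and one for the Lane--Emden system
\begin{equation}\label{sys}
(-\Delta)^su=v^p,\qquad(-\Delta)^sv=u^q\quad\text{in }\R^N.
\end{equation}
Our purpose is to deduce both from one statement about linear inequalities. Solutions are always taken in $X$.

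We set $m=\frac{N-2s}2$ and, when $m>0$,
\[
\Lambda(b)=2^{2s}\,\frac{\Gamma(\frac{b+2s}2)\,\Gamma(\frac{N-b}2)}{\Gamma(\frac b2)\,\Gamma(\frac{N-2s-b}2)},\qquad 0\leq b\leq 2m.
\]
This function is continuous, positive on $(0,2m)$, zero at the endpoints, and symmetric about $m$.

\subsection{Fractional elliptic equation}
Stability of a solution of \eqref{eq} means that the potential $V=f'(u)$ satisfies
\begin{equation}\label{stab}
\int_{\R^N}V\phi^2dx\leq\E(\phi)\quad\text{for all }\phi\in C_c^\infty(\R^N).
\end{equation}
Our hypotheses on the nonlinearity are
\begin{equation}\label{H}
\begin{gathered}
f\in C^0([0,\infty))\cap C^2((0,\infty))\text{ is nondecreasing and convex},\\
f>0\text{ on }(0,\infty),\qquad q_0=\lim_{t\to0^+}\frac{f'(t)^2}{f(t)f''(t)}\ \text{ exists in }[0,\infty].
\end{gathered}
\end{equation}
The quotient is read as $+\infty$ where $f''=0$. We define $p_0$ by $\frac1{p_0}+\frac1{q_0}=1$, so that $p_0=p$ for $f(t)=t^p$.

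For $s=1$, Farina \cite{Far} settled the case of powers, and Dupaigne and Farina \cite{DF} treated the class \eqref{H}. For $0<s<1$, Dupaigne and Sire \cite{DS} considered nonnegative $f$ in low dimensions. D\'avila, Dupaigne and Wei \cite{DDW} found the optimal range for powers, using a monotonicity formula and a blow-down analysis. The first theorem of \cite{DN} is the following.

\begin{thmA}
Under \eqref{H}, every bounded nonnegative stable solution of \eqref{eq} vanishes identically in each of these cases:
\begin{enumerate}
\item $N<10s$;
\item $N=10s$ and $p_0<\infty$;
\item $N>10s$ and $p_0<p_c(N,s):=\dfrac{(N-2s)^2-4sN+8s\sqrt{s(N-s)}}{(N-10s)(N-2s)}$.
\end{enumerate}
\end{thmA}

The proof in \cite{DN} has two cases. For large $q_0$, a solution of a Dirichlet problem is slid under $u$. For the remaining $q_0$, nonlinear estimates are proved for the Caffarelli--Silvestre extension \cite{CS} and brought back to $\R^N$ by kernel bounds from \cite{DN19}. We prove Theorem A in the following stronger form.

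\begin{theorem}\label{t1}
Assume \eqref{H}, and suppose that \eqref{eq} has a bounded nonnegative stable solution $u\not\equiv0$. Then $1\leq q_0<\infty$ and
\begin{equation}\label{dim1}
N\geq2s+4s\big(q_0+\sqrt{q_0}\big).
\end{equation}
In particular, Theorem A holds. If $p_0<\infty$, then also
\begin{equation}\label{sharp1}
\frac{2s}{p_0-1}<m\quad\text{and}\quad p_0\,\Lambda\Big(\frac{2s}{p_0-1}\Big)\leq\Lambda(m).
\end{equation}
\end{theorem}

Condition \eqref{sharp1} cannot be improved: whenever $p_0>1$ satisfies it, the equation with $f(t)=t^{p_0}$ has a bounded positive stable solution \cite[Theorem 1.2]{DDW}.

\subsection{Fractional Lane--Emden system}
Let $p\geq q>1$. As in \cite{DN,Haj}, stability of a positive solution of \eqref{sys} means that there are positive $\zeta_1,\zeta_2\in X$ with
\begin{equation}\label{lin}
L\zeta_1=pv^{p-1}\zeta_2,\qquad L\zeta_2=qu^{q-1}\zeta_1\quad\text{in }\R^N.
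\end{equation}
Put
\[
\alpha_*=\frac{2s(p+1)}{pq-1},\qquad\lambda_*=\sqrt{\frac{pq(q+1)}{p+1}},\qquad t_\pm=\lambda_*\pm\sqrt{\lambda_*^2-\lambda_*}.
\]
The second theorem of \cite{DN} is a fractional version of a result of Cowan \cite{Cow}.

\begin{thmB}
Let $p\geq q>1$, and assume either that $q>\frac43$, or that $q\leq\frac43$ and $t_-<\frac q2$. If $N<2s+2\alpha_*t_+$, then no positive solution of \eqref{sys} is stable.
\end{thmB}

Its proof uses a fractional form of the comparison $\frac{v^{p+1}}{p+1}\leq\frac{u^{q+1}}{q+1}$ from \cite{Sou}, followed by a Moser iteration in the half space. Hajlaoui \cite{Haj} applied the same tools to a weighted system. He obtained a better dimension bound when $p>q>\frac43$, and results for bounded solutions when $q\leq\frac43$. Among recent preprints, Li, Lu and Zhang \cite{LLZ} give the optimal classification of stable solutions for $s=1$, and Mei and Wei \cite{MW} treat the fractional Lane--Emden conjecture, which concerns subcritical exponents. We prove the following.

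\begin{theorem}\label{t2}
Let $p\geq q>1$, and suppose that \eqref{sys} has a positive stable solution. Then
\[
\alpha_*<m,\qquad\lambda_*\Lambda(\alpha_*)\leq\Lambda(m),\qquad N\geq2s+2\alpha_*t_+.
\]
In particular, Theorem B holds, even without the hypothesis $t_-<\frac q2$.
\end{theorem}

We do not claim that this is optimal for $p\neq q$, or that it contains the bound of \cite{Haj}.

Here is the idea of the proofs. Suppose that $V$ satisfies \eqref{stab}, and that $w>0$ satisfies $Lw\leq g:=Vw/\lambda$ for some $\lambda>1$. Insert $w|x|^{-a}$, where $a=m-b$, into Hardy's inequality and into \eqref{stab}. With $I=\int wg|x|^{-2a}$ and $J=\int w^2|x|^{-2a-2s}$, this gives
\begin{equation}\label{idea}
\Lambda(b)J\leq I,\qquad(\lambda-1)I\leq\big(\Lambda(m)-\Lambda(b)\big)J.
\end{equation}
Hence $\lambda\Lambda(b)\leq\Lambda(m)$ as soon as $J$ is finite. So we need only an $L^2$ bound on $w$, instead of bounds on its high powers. For the system, we take for $w$ a power of the Hamiltonian $\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}$, and the arithmetic--geometric mean inequality replaces the comparison principle. For the equation, we take $w=f(u)^{1/\lambda}$ where $u$ is small and add a correction to the test function.

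Several ingredients come from earlier work. The pair \eqref{idea} is the counterpart of two inequalities derived on a half sphere, for homogeneous solutions, in \cite[Section 5]{DDW}. Our point is that homogeneity is unnecessary. Identity \eqref{gs} below is the ground state representation; see \cite{FLS} and \cite[Lemma 2.1]{DDW}. The use of powers of $f(u)$ and the analysis of $f$ near zero follow \cite{DF}. The reduction of \eqref{lin} to \eqref{stab} follows \cite{Cow,DN}, and Lemma \ref{mean} is an estimate used in \cite{DN}, with a different proof. A cutoff inequality close to \eqref{cut} appears in \cite[proof of Lemma 3.3]{LLZ}. We prove everything we use from these sources. The only results quoted without proof are the classical facts \eqref{power} and \eqref{hardy}.

Section \ref{s2} contains three short lemmas and the linear statement. Theorems \ref{t1} and \ref{t2} are deduced from it in Sections \ref{s3} and \ref{s4}.

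\section{Some technical lemmas}\label{s2}

Unmarked integrals are over $\R^N$, and $B_R=B_R(0)$. The positive constants $c,C$ may change from line to line but never depend on $R$ or $z$.

Let $\T$ be the set of compactly supported functions that are H\"older continuous with some exponent greater than $s$. It is closed under multiplication and division by positive elements of $X$. Since mollification does not increase $\E$, inequality \eqref{stab} extends to $\T$ whenever $V$ is continuous.

For $N>2s$ we use the formula
\begin{equation}\label{power}
L|x|^{-b}=\Lambda(b)|x|^{-b-2s},\qquad x\neq0,\quad0\leq b\leq2m,
\end{equation}
see \cite{FLS} or \cite[Remark 1]{DDW}, and Hardy's inequality \cite{Her,FLS}
\begin{equation}\label{hardy}
\Lambda(m)\int\frac{\phi^2}{|x-z|^{2s}}\,dx\leq\E(\phi),\qquad\phi\in\T,\quad z\in\R^N.
\end{equation}

For $w\in X$ and $\phi\in\T$, symmetrizing the truncated integrals gives $\int\phi Lw=\E(w,\phi)$. For $w\geq0$ put
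\[
Q_w(\psi)=\frac{c_{N,s}}2\iint w(x)w(y)\frac{(\psi(x)-\psi(y))^2}{|x-y|^{N+2s}}\,dx\,dy.
\]
The identity $(a\xi-b\zeta)^2=(a-b)(a\xi^2-b\zeta^2)+ab(\xi-\zeta)^2$ then yields
\begin{equation}\label{gs}
\E(w\psi)=\int\psi^2w\,Lw+Q_w(\psi),\qquad 0<w\in X,\quad\psi\in\T.
\end{equation}
Also, a differentiable convex function $F$ lies above its tangent planes, so
\begin{equation}\label{convex}
L\big(F(u,v)\big)\leq F_u(u,v)\,Lu+F_v(u,v)\,Lv
\end{equation}
whenever $u$, $v$ and $F(u,v)$ belong to $X$. The same holds in one variable, as in \cite{CC}.

We measure decay by the averages
\[
M_R(h)=\int h(Rx)\rho(x)\,dx,\qquad\rho(x)=c_0(1+|x|)^{-N-2s},
\]
where $c_0$ is chosen so that $\int\rho=1$.

\begin{lemma}\label{mean}
If $u\in X$, $u\geq0$ and $Lu\geq0$, then $M_R(Lu)\leq CR^{-2s}M_R(u)$ for all $R>0$, with $C=C(N,s)$.
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Fix $0\leq\chi\in C_c^\infty(\R^N)$, $\chi\not\equiv0$. Since $|L\chi|\leq C\rho$,
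\[
\int Lu(x)\chi(x-z)\,dx=\int u(x)(L\chi)(x-z)\,dx\leq C\int u(x)\rho(x-z)\,dx.
\]
Multiply by $\rho(z)$ and integrate in $z$. The result follows from $\chi*\rho\geq c\rho$ and $\rho*\rho\leq C\rho$. The latter bound holds because one of $|z|$, $|x-z|$ is at least $|x|/2$.
\end{proof}

The next two lemmas bound $Q_w$ on a cutoff and on a power.

\begin{lemma}\label{cutoff}
Let $k=\frac{N+2s}{1-s}$ and $\eta_R(x)=(2-|x|/R)_+^k$. For every $\ep>0$ there is $C_\ep$ such that, for all $R>0$ and all positive $w\in X$,
\[
Q_w(\eta_R)\leq\ep R^{-2s}\int w^2\eta_R^2+C_\ep R^{N-2s}M_R(w)^2.
\]
\end{lemma}

\begin{proof}
By scaling, take $R=1$, and write $\eta=\eta_1$ and $d=|x-y|$. Only pairs with $x\in B_2$ or $y\in B_2$ contribute to $Q_w(\eta)$. Those with $d>1$ satisfy $d^{-N-2s}\leq C\rho(x)\rho(y)$, so they contribute at most $CM_1(w)^2$.

The other pairs lie in $B_3\times B_3$. Let $\mu=\min\{(2-|x|)_+,(2-|y|)_+\}$. By the mean value theorem, and Young's inequality applied to $\mu^{2k-2}d^{1-s}$, we have for $d\leq1$
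\begin{equation}\label{cut}
(\eta(x)-\eta(y))^2\leq Cd^2\mu^{2k-2}+Cd^{2k}\leq\ep\,d^{1+s}\eta(x)\eta(y)+C_\ep d^{N+2s}.
\end{equation}
As $|y|^{1-s-N}$ is integrable on $B_1$, the Cauchy--Schwarz inequality shows that these pairs contribute at most $C\ep\int w^2\eta^2+C_\ep M_1(w)^2$. It remains to rename $\ep$.
\end{proof}

\begin{lemma}\label{schur}
Let $0<a<m$ and $D(a)=\Lambda(m)-\Lambda(m-a)$. Then $0<D(a)\leq(a/m)^2\Lambda(m)$, and for every measurable $w\geq0$ and $z\in\R^N$,
\[
Q_w\big(|\cdot-z|^{-a}\big)\leq D(a)\int\frac{w^2}{|x-z|^{2a+2s}}\,dx.
\]
\end{lemma}

\begin{proof}
By symmetry, $D(a)=\Lambda(m)-\frac12\Lambda(m-a)-\frac12\Lambda(m+a)$. Evaluating \eqref{power} at a unit vector $e$ gives
\[
D(a)=\frac{c_{N,s}}2\int\frac{|y|^a+|y|^{-a}-2}{|y|^m\,|e-y|^{N+2s}}\,dy.
\]
For $a=m$ the right side equals $\Lambda(m)$. The numerator is $4\sinh^2(\frac a2\log|y|)$, so the bounds on $D(a)$ follow from the convexity of $\sinh$ on $[0,\infty)$.

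For the last assertion take $z=0$, and use
\[
2w(x)w(y)\leq w(x)^2\Big(\frac{|x|}{|y|}\Big)^{m-a}+w(y)^2\Big(\frac{|y|}{|x|}\Big)^{m-a}
\]
to obtain
\[
Q_w(|\cdot|^{-a})\leq\int w(x)^2\bigg[\frac{c_{N,s}}2\int\Big(\frac{|x|}{|y|}\Big)^{m-a}\frac{(|x|^{-a}-|y|^{-a})^2}{|x-y|^{N+2s}}\,dy\bigg]dx.
\]
The substitution $y=|x|y'$ shows that the bracket equals $D(a)|x|^{-2a-2s}$.
\end{proof}

We now prove the linear statement. Its basic case is $W=w$ and $g=Vw/\lambda$, where (ii) follows from (i) and (iii) is trivial. This case suffices for the system.

\begin{proposition}\label{key}
Let $\lambda>1$, $\alpha>0$, and let $V$ be continuous and satisfy \eqref{stab}. Suppose that $w,W\in X$ and $g\in C(\R^N)$ are positive and that
\begin{enumerate}
\item[(i)] $Lw\leq g$, and $M_R(w)\leq CR^{-\alpha}$ for $R\geq1$;
\item[(ii)] $W(VW-LW)\geq(\lambda-1)wg$;
\item[(iii)] $W\leq Cw$, and for each $\ep>0$ there is $C_\ep$ with $W\leq(1+\ep)w+C_\ep g$.
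\end{enumerate}
Then
\[
\alpha<m,\qquad\lambda\Lambda(\alpha)\leq\Lambda(m),\qquad N\geq2s+2\alpha\big(\lambda+\sqrt{\lambda^2-\lambda}\big).
\]
\end{proposition}

\begin{proof}
Let $\psi\in\T$. Apply \eqref{gs} to $w$. Then apply it to $W$, and use \eqref{stab} with $\phi=W\psi$. By (i) and (ii) we get
\begin{equation}\label{two}
\E(w\psi)\leq\int wg\psi^2+Q_w(\psi),\qquad(\lambda-1)\int wg\psi^2\leq Q_W(\psi).
\end{equation}

\noindent{\bf Step 1. An $L^2$ bound.}
Since $Q_W\leq CQ_w$, \eqref{two} gives
\[
\E(w\eta_R)+\int wg\eta_R^2\leq CQ_w(\eta_R).
\]
Keeping only the pairs with $x\in B_{2R}$ and $|x-y|>4R$ shows that $\E(w\eta_R)\geq cR^{-2s}\int w^2\eta_R^2$. So Lemma \ref{cutoff} with a small $\ep$ yields
\begin{equation}\label{L2}
\int_{B_R}\big(R^{-2s}w^2+wg\big)\leq CR^{N-2s}M_R(w)^2\leq CR^{2(m-\alpha)},\qquad R\geq1.
\end{equation}
As $wg>0$, this forces $\alpha\leq m$. In particular $N>2s$.

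\medskip
\noindent{\bf Step 2. Power weights.}
Fix $0<b<\alpha$ and let $a=m-b\in(0,m)$. For $z\in\R^N$ set
\[
I(z)=\int\frac{wg\,dx}{|x-z|^{2a}},\quad J(z)=\int\frac{w^2\,dx}{|x-z|^{2a+2s}},\quad K(z)=\int\frac{wg\,dx}{|x-z|^{2a+2s}}.
\]
The integral $J(z)$ converges near $z$ because $2a+2s<N$. It converges at infinity because, by \eqref{L2}, the annulus $B_{2^{j+1}}\setminus B_{2^j}$ contributes $O(4^{j(b-\alpha)})$.

Let $\psi=|x-z|^{-a}$ and $\psi_n=\min\{n,(\psi-\frac1n)_+\}\in\T$. Then $\psi_n\uparrow\psi$ and $|\psi_n(x)-\psi_n(y)|\leq|\psi(x)-\psi(y)|$. Insert $\psi_n$ in \eqref{two}. By \eqref{hardy}, Lemma \ref{schur} and monotone convergence,
\[
\Lambda(m)J\leq I+D(a)J,\qquad(\lambda-1)I\leq D(a)\int\frac{W^2\,dx}{|x-z|^{2a+2s}}.
\]
The first inequality says that $\Lambda(b)J\leq I$. The second gives $I\leq CJ<\infty$. By (iii), for every $\ep>0$ we have $W^2\leq(1+\ep)w^2+C_\ep wg$, with a new $C_\ep$. Therefore
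\begin{equation}\label{main}
(\lambda-1)I(z)\leq(1+\ep)\Big(\frac{\Lambda(m)}{\Lambda(b)}-1\Big)I(z)+C_\ep K(z)\quad\text{for all }z\in\R^N.
\end{equation}

\medskip
\noindent{\bf Step 3. Conclusion.}
We claim that $\lambda\Lambda(b)\leq\Lambda(m)$. If $W=w$, the last term of \eqref{main} is absent and this is immediate. In general we remove that term by averaging in $z$.

If the claim fails, then \eqref{main} with a small $\ep$ gives $I\leq C_0K$ on $\R^N$. Choose $T$ with $C_0T^{-2s}\leq\frac12$. The region $|x-z|\geq T$ contributes at most $\frac12I(z)$ to $C_0K(z)$. Hence, for $R>T$ and $z\in B_R$,
\[
(3R)^{-2a}\int_{B_{2R}}wg\leq I(z)\leq2C_0\int_{B_T(z)}\frac{wg\,dx}{|x-z|^{2a+2s}}.
\]
Integrate over $z\in B_R$, note that $B_T(z)\subset B_{2R}$, and divide by $\int_{B_{2R}}wg$. This gives
\[
R^{N-2a}\leq C\int_{B_T}|y|^{-2a-2s}dy<\infty,
\]
which is false for large $R$. The claim follows.

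Letting $b\uparrow\alpha$, we obtain $\lambda\Lambda(\alpha)\leq\Lambda(m)$. As $\lambda>1$, this excludes $\alpha=m$. Finally, by Lemma \ref{schur},
\[
1-\frac1\lambda\leq\frac{D(m-\alpha)}{\Lambda(m)}\leq\Big(1-\frac\alpha m\Big)^2,
\]
which rearranges to $m\geq\alpha\big(\lambda+\sqrt{\lambda^2-\lambda}\big)$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s3}

Let $S=\sup u$. At a zero of $u$ we would have $Lu<0\leq f(0)$, so $u>0$ everywhere.

\medskip
\noindent{\bf Step 1. Decay of $f(u)$.}
By Lemma \ref{mean},
\begin{equation}\label{mf}
f(0)\leq M_R(f(u))\leq CR^{-2s}M_R(u).
\end{equation}
Since $u$ is bounded, $f(0)=0$. Convexity then gives $0<f(t)\leq tf'(t)$ for $t>0$. Thus $f/f'\to0$ at zero. As $(f/f')'=1-ff''/f'^2$, l'H\^opital's rule yields
\[
0\leq\lim_{t\to0^+}\frac{f(t)}{tf'(t)}=1-\frac1{q_0}.
\]
In particular $q_0\geq1$. Take any $q_1\in[1,q_0)$, or $q_1=1$ if $q_0=1$. Then
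\[
t\leq Cf(t)^{1-1/q_1}\quad\text{on }(0,S].
\]
This is trivial for $q_1=1$. For $q_1>1$ it holds because, by the limit above, $f(t)^{1-1/q_1}/t$ has negative logarithmic derivative near zero. Jensen's inequality now gives $M_R(u)\leq CM_R(f(u))^{1-1/q_1}$, and \eqref{mf} becomes
\begin{equation}\label{decay}
M_R(f(u))\leq CR^{-2sq_1}.
\end{equation}
For $R\geq1$ the left side is at least $cR^{-N}\int_{B_1}f(u)$, so $2sq_1\leq N$. Hence $q_0<\infty$, that is, $1<p_0\leq\infty$.

\medskip
\noindent{\bf Step 2. Choice of $w$ and $W$.}
Fix $1<\lambda<p_0$. In the formula
\[
(f^{1/\lambda})''=\frac1\lambda f^{1/\lambda-2}f'^2\Big(\frac1\lambda-1+\frac{ff''}{f'^2}\Big),
\]
the last factor tends to $\frac1\lambda-\frac1{p_0}>0$ at zero. So $f^{1/\lambda}$ is convex on some interval $(0,\delta]$. Let $\Phi$ equal $f^{1/\lambda}$ there, and continue it by its tangent line for $t>\delta$. Then $\Phi\in C^{1,1}_{\rm loc}((0,\infty))$ is convex and $\Phi'>0$. For a constant $A>0$ to be chosen, put
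\[
V=f'(u),\qquad w=\Phi(u),\qquad g=\Phi'(u)f(u),\qquad W=w+Af(u).
\]
These functions are positive, bounded and continuous, and $w,W\in X$. We check the hypotheses of Proposition \ref{key} with $\alpha=2sq_1/\lambda$.

(i) By \eqref{convex}, $Lw\leq g$. Since $\Phi\leq Cf^{1/\lambda}$ on $(0,S]$, Jensen's inequality and \eqref{decay} give $M_R(w)\leq CR^{-\alpha}$.

(ii) By \eqref{convex} again, $L(f(u))\leq Vf(u)$. Hence
\[
VW-LW\geq Vw-g=h(u),\qquad\text{where } h=f'\Phi-f\Phi'.
\]
On $(0,\delta]$ we have $h=(\lambda-1)f\Phi'>0$. Since $W\geq w$, this proves (ii) where $u\leq\delta$. On $(\delta,\infty)$ we have $h'=f''\Phi\geq0$. So $Wh(u)\geq Af(\delta)h(\delta)$ where $u>\delta$, and we choose $A$ so that this exceeds $(\lambda-1)\sup(wg)$.

(iii) Near zero, $f/\Phi=f^{1-1/\lambda}\to0$. Thus $W\leq Cw$. Moreover, given $\ep>0$, we have $Af\leq\ep\Phi$ on some interval $(0,t_\ep]$, while $Af\leq A\Phi'f/\Phi'(t_\ep)$ on $[t_\ep,\infty)$.

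\medskip
\noindent{\bf Step 3. Conclusion.}
Proposition \ref{key} gives
\[
\frac{2sq_1}\lambda<m,\qquad\lambda\Lambda\Big(\frac{2sq_1}\lambda\Big)\leq\Lambda(m),\qquad N\geq2s+4sq_1\Big(1+\sqrt{1-1/\lambda}\Big).
\]
Let $q_1\to q_0$ and $\lambda\to p_0$. The last inequality becomes \eqref{dim1}. If $p_0<\infty$, the first two give \eqref{sharp1}; the equality $\frac{2s}{p_0-1}=m$ is excluded because $p_0>1$.

It remains to read off Theorem A. By \eqref{dim1}, $N\geq10s$, and equality forces $q_0=1$, that is, $p_0=\infty$. If $N>10s$ and $n=N/s$, then \eqref{dim1} says that $q_0\leq\frac14\big(n-2\sqrt{n-1}\big)$. Equivalently,
\[
p_0\geq\frac{n-2\sqrt{n-1}}{n-4-2\sqrt{n-1}}=\frac{(n-2)^2-4n+8\sqrt{n-1}}{(n-2)(n-10)}=p_c(N,s).
\]
So none of the three cases of Theorem A can occur.\qed

\section{Proof of Theorem \ref{t2}}\label{s4}

Let $r=\frac{p+1}{q+1}$. Then $1\leq r\leq p$ and $\lambda_*=\sqrt{pq/r}>1$. Define
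\[
V=\sqrt{pq}\,u^{\frac{q-1}2}v^{\frac{p-1}2},\qquad w=\Big(u^{q+1}+\frac{v^{p+1}}r\Big)^{\frac1{q+1}}.
\]

\noindent{\bf Step 1. $V$ satisfies \eqref{stab}.}
Let $\phi\in C_c^\infty(\R^N)$. Identity \eqref{gs}, applied to $\zeta_i$ and $\psi=\phi/\zeta_i$, gives $\E(\phi)\geq\int\phi^2L\zeta_i/\zeta_i$. Averaging over $i=1,2$ and using \eqref{lin}, we find
\[
\E(\phi)\geq\frac12\int\Big(pv^{p-1}\frac{\zeta_2}{\zeta_1}+qu^{q-1}\frac{\zeta_1}{\zeta_2}\Big)\phi^2\geq\int V\phi^2.
\]

\noindent{\bf Step 2. Decay of $w$.}
By Jensen's inequality and Lemma \ref{mean},
\begin{align*}
M_R(v)^p&\leq M_R(v^p)\leq CR^{-2s}M_R(u),\\
M_R(u)^q&\leq M_R(u^q)\leq CR^{-2s}M_R(v).
\end{align*}
Eliminating $M_R(v)$ gives $M_R(u)\leq CR^{-\alpha_*}$. Then $M_R(v^p)\leq CR^{-\alpha_*-2s}=CR^{-\alpha_*p/r}$. Since $w\leq u+v^r$ and $r\leq p$,
\[
M_R(w)\leq M_R(u)+M_R(v^p)^{r/p}\leq CR^{-\alpha_*}.
\]
As $w$ is a smooth function of $u,v>0$, this also shows that $w\in X$.

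\medskip
\noindent{\bf Step 3. $w$ is a subsolution.}
The function $w$ is the $\ell^{q+1}$ norm of the pair $(u,r^{-1/(q+1)}v^r)$. Both entries are positive convex functions of $(u,v)\in(0,\infty)^2$, so $w$ is convex in $(u,v)$. Its partial derivatives are $u^q/w^q$ and $v^p/w^q$. The arithmetic--geometric mean inequality gives $w^{q+1}\geq2r^{-1/2}u^{\frac{q+1}2}v^{\frac{p+1}2}$. Hence, by \eqref{convex} and \eqref{sys},
\[
Lw\leq\frac{2u^qv^p}{w^{q+1}}\,w\leq\sqrt r\,u^{\frac{q-1}2}v^{\frac{p-1}2}\,w=\frac{Vw}{\lambda_*}.
\]
Proposition \ref{key} therefore applies with $\lambda=\lambda_*$, $\alpha=\alpha_*$, $W=w$ and $g=Vw/\lambda_*$. Its three conclusions are those of the theorem.\qed

\end{document}
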